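\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp loss of memory for intermittent maps with parameters tending to zero or to infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compose Pomeau--Manneville maps with arbitrary parameters $\beta_n\in[0,1]$. For observables of bounded variation, the rate of memory loss equals the length of the leftmost cylinder, up to absolute constants. This gives the sharp stretched exponential and exponential rates when $\beta_n\to0$. For unbounded parameters, memory is lost whenever $\beta_n\le\log n/\log\log n$. It is retained for $\beta_n=\log n/(\log\log n)^\gamma$ with $0<\gamma<1$, although the cylinders still shrink to points.
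\end{abstract}

\section{Introduction}

A time-dependent system loses its memory, in the terminology of Ott, Stenlund and Young \cite{OSY}, if the $L^1$ distance between two evolving probability densities tends to zero. For the expanding maps of \cite{OSY} the convergence is exponential. Aimino, Hu, Nicol, T\"or\"ok and Vaienti \cite{AHNTV} obtained a polynomial rate for compositions of the intermittent maps
\begin{equation}\label{PM}
T_\beta(x)=\begin{cases} x\bigl(1+\kappa(x/c)^\beta\bigr), & 0<x\le c,\\ (x-c)/b, & c<x\le1,\end{cases}
\qquad b=1-c,\quad \kappa=b/c,
\end{equation}
with $c=2/3$. The value $c=1/2$ gives the maps of Liverani, Saussol and Vaienti \cite{LSV}. We treat both values, and allow any $\beta\ge0$.

Let $m$ be Lebesgue measure and $P_\beta$ the transfer operator of $T_\beta$ with respect to $m$. Given a sequence $(\beta_n)$ and two probability densities, the quantity to be estimated is
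\begin{equation}\label{LM}
\|P_{\beta_n}\cdots P_{\beta_1}(\phi-\psi)\|_1 .
\end{equation}
When $0<\beta_n\le\alpha<1$, Theorem 2.6 of \cite{AHNTV} bounds it by $O(n^{1-1/\alpha}(\log n)^{1/\alpha})$. The densities may be $C^1$, or may belong to a cone $\mathcal C_2$ of decreasing functions which are $O(x^{-\alpha})$.

Korepanov and Lepp\"anen \cite{KL1}, working with $c=1/2$, removed the logarithm and obtained $O(n^{-1/\alpha})$ for H\"older densities. Their abstract theorem also turns stretched exponential return times into stretched exponential loss of memory, with an unspecified constant in the exponent. In \cite{KL2} they replaced $\alpha$ by a smaller number, provided that the frequency of the parameters below that number stays close to a positive constant. For a single map with $\beta\ge1$, memory is lost by exactness \cite{Thaler,Lin}. Korepanov and Wei \cite{KW} recently found the sharp rate for $C^2$ densities under iteration of a single map. They assume a condition on the invariant density, which they verify by rigorous numerics on certain small parameter intervals, including one around $\beta=1$.

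Remark 2.7 of \cite{AHNTV} asks whether memory is lost when $\beta_n\to1$, what the rate is for sequences such as $\beta_n=n^{-\theta}$ or $e^{-an^\theta}$, and whether convergence has an elementary proof. One estimate answers all three questions. Let $(0,x_n]$ be the set of points which follow the left branch during the first $n$ steps. Theorem~\ref{thm.main} shows that, for \emph{every} sequence in $[0,1]$ and every $n$,
\begin{equation}\label{twosided}
\tfrac12\,x_n\le\sup_{m(\phi)=0,\ \Var\phi\le1}\|P_{\beta_n}\cdots P_{\beta_1}\phi\|_1\le C_*\,x_n ,
\end{equation}
with $C_*=2$ if $c=2/3$ and $C_*=36$ if $c=1/2$. On $\mathcal C_2$ the exact order is $x_n^{1-\alpha}$. For instance, if $\beta_n=n^{-\theta}$ with $0<\theta<1$, the rate is
$$
x_n=\exp\bigl(-(1-\theta+o(1))\,n^\theta\log n\bigr),
$$
and the constant $1-\theta$ is optimal even for smooth densities on $[0,1]$.

One might expect $x_n$ to govern (\ref{LM}) for all sequences in $[0,\infty)$. This is false. We prove in Theorem~\ref{thm.large} that memory is lost for every sequence with $\beta_n\le\log n/\log\log n$, and that for
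$$
\beta_n=\frac{\log n}{(\log\log n)^\gamma},\qquad\gamma>0,
$$
it is lost if and only if $\gamma\ge1$. Yet $x_n\to0$ for every $\gamma>0$.

To prove (\ref{twosided}) we divide an evolving decreasing function by the evolving Lebesgue density, and show that the ratio stays decreasing. The use of decreasing densities for convex maps goes back to Lasota and Yorke \cite{LY}, and our cone refines those of \cite{LSV,AHNTV}. Monotonicity arguments of this kind are known for renewal processes with decreasing failure rate \cite{Brown}. For a single map, with the invariant density as denominator, the preservation of a monotone ratio appears in \cite[Lemma 2.1]{KW}, under the condition mentioned above. Here the corresponding condition is proved by hand for all sequences, and it leads to a pointwise inequality which can be iterated without loss. For large parameters we argue differently, by asking whether two independent orbits are infinitely often at comparable distances from the fixed point.

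Some questions are left open. We give no rate for parameters above $1$, and we do not decide the case $\beta_n=A\log n/\log\log n$ with $A>1$. For a fixed smooth observable and $\beta_n\to0$, our two bounds agree only up to a factor $x_n^{o(1)}$.

\medskip
\textbf{NOTATIONS.} We write $T_k=T_{\beta_k}$, $P_k=P_{\beta_k}$, $T_1^n=T_n\circ\cdots\circ T_1$ and $P_1^n=P_n\cdots P_1$. The left inverse branch of $T_k$ is $g_k$, and the right one is $h(x)=c+bx$. Thus, pointwise on $(0,1]$,
\begin{equation}\label{PF}
P_kf=(f\circ g_k)\,g_k'+b\,f\circ h .
\end{equation}
We put
$$
G_{k,n}=g_{k+1}\circ\cdots\circ g_n,\qquad G_n=G_{0,n},\qquad x_n=G_n(1),\qquad f_n=P_1^n\mathbf 1 ,
$$
where $G_{n,n}$ is the identity. The words increasing and decreasing are meant in the wide sense, and $m(f)=\int f\,dm$. The notation $a_n\approx b_n$ means that the ratio lies between two positive constants for large $n$.

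\section{The cone, the ratio, the decay}

Let $g$ be the left inverse branch of $T_\beta$. With $y=g(x)$ and $s=\kappa(y/c)^\beta\le1$ we have $x=y(1+s)$ and
\begin{equation}\label{branch}
g'(x)=\frac1{1+(1+\beta)s},\qquad
N(x):=-\frac{g''(x)}{g'(x)}=\frac{\beta(1+\beta)s}{y\,(1+(1+\beta)s)^2}.
\end{equation}
For $B\ge0$ consider the cone
$$
\mathcal C(B)=\{f\in C^1((0,1]):\ f>0,\ f\text{ decreasing},\ x^{1+B}f\text{ increasing}\},
$$
and let $\mathcal K$ be the set of log-convex functions in $\mathcal C(1)$.

\begin{Lemma}\label{L.cone}
If $\beta\le B$, each of the two terms of $P_\beta$ in (\ref{PF}) preserves $\mathcal C(B)$. If $\beta\le1$, then $P_\beta$ preserves $\mathcal K$.
\end{Lemma}

\begin{proof}
The first assertion is the computation of \cite[Lemma 2.1]{AHNTV}. Both terms are decreasing. After multiplication by $x^{1+B}$ they become
$$
y^{1+B}f(y)\,\frac{(1+s)^{1+B}}{1+(1+\beta)s}\qquad\text{and}\qquad b\Bigl(\frac{x}{hx}\Bigr)^{1+B}(hx)^{1+B}f(hx),
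$$
which are increasing.

Now let $\beta\le1$ and $f\in\mathcal K$, so that $\Lambda=-f'/f$ is nonnegative and decreasing. Since $s/y$ is decreasing, so is $N$. The logarithmic derivatives of the two terms are $-(\Lambda\circ g)g'-N$ and $-b\,\Lambda\circ h$, and both are increasing. Finally, a sum of log-convex functions is log-convex.
\end{proof}

Put $x_*=1$ if $c=2/3$ and $x_*=1/18$ if $c=1/2$, so that $C_*=2/x_*$.

\begin{Lemma}\label{L.weight}
Let $\beta\le1$, $f\in\mathcal K$ and $w=(f\circ g)g'/P_\beta f$.
\begin{enumerate}
\item[(a)] The function $w$ is decreasing, and $-w'\ge w(1-w)N$ wherever $g'\ge b$.
\item[(b)] For $x\le x_*$ we have $g'(1)P_\beta f(x)\ge b\,P_\beta f(1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We differentiate $\log(w/(1-w))$ and use $\Lambda(gx)\ge\Lambda(hx)$ to get
$$
\frac{-w'}{w(1-w)}=N+(\Lambda\circ g)g'-b\,\Lambda\circ h\ \ge\ N+(g'-b)\,\Lambda\circ h .
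$$
This settles the points where $g'\ge b$. If $c=2/3$ there are no others, since $g'\ge1/2$.

Let $c=1/2$ and $g'(x)<1/2$, that is, $p:=(1+\beta)s>1$. We have $\Lambda(hx)\le2/h(x)=4/(1+x)$. Moreover $p-1\le\beta s$, and $1+x\ge2y(1+s)\ge4ys$. Hence
$$
(b-g'(x))\Lambda(hx)\le\frac{2(p-1)}{(1+x)(1+p)}\le\frac{\beta}{2y(1+p)}\le\frac{\beta p}{y(1+p)^2}=N(x).
$$

(b) If $c=2/3$, it suffices to note that $g'(1)\ge b$ and that $P_\beta f$ is decreasing. Let $c=1/2$ and $x\le1/18$. Then $s\le9^{-\beta}$, so
$$
(1+\beta)s\le3^{-\beta}\le\frac{2-\beta}{2+\beta},
$$
the last step by convexity of $\log\frac{2+\beta}{2-\beta}$ on $[0,1]$. As $g'(1)=1/(2+\beta)$, this says that $g'(1)g'(x)\ge b^2$. In particular $g'(x)\ge b$. From $P_\beta f(x)\ge f(c)g'(x)+bf(1)$ and $f(c)\ge f(1)$ we obtain
\begin{align*}
g'(1)P_\beta f(x)-bP_\beta f(1)&\ge f(c)g'(1)\bigl(g'(x)-b\bigr)-bf(1)\bigl(b-g'(1)\bigr)\\
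&\ge f(1)\bigl(g'(1)g'(x)-b^2\bigr)\ge0.\qedhere
\end{align*}
\end{proof}

If all the parameters lie in $[0,1]$, then all the $f_k$ lie in $\mathcal K$. Lemma~\ref{L.weight} then applies to the weights $w_k=(f_{k-1}\circ g_k)g_k'/f_k$.

\begin{Lemma}\label{L.ratio}
Let $\beta_k\in[0,1]$ for all $k$. If $\phi$ is decreasing, then so is $r_k=P_1^k\phi/f_k$ for every $k$.
\end{Lemma}

\begin{proof}
Write $r=r_{k-1}$, $w=w_k$ and $g=g_k$. Then $r_k=w\,r\circ g+(1-w)\,r\circ h$. For $x<x'$ it follows that
\begin{equation}\label{split}
\begin{aligned}
r_k(x)-r_k(x')={}&w(x')\,[r(gx)-r(gx')]+(1-w(x'))\,[r(hx)-r(hx')]\\
&+(w(x)-w(x'))\,[r(gx)-r(hx)].
\end{aligned}
\end{equation}
If $r$ is decreasing, all three terms are nonnegative.
\end{proof}

We can now prove the first main result.

\begin{Theorem}\label{thm.main}
Let $\beta_1,\dots,\beta_n\in[0,1]$ be arbitrary, and let $\phi:(0,1]\to\mathbb R$ be integrable with $m(\phi)=0$. Then
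\begin{equation}\label{upper}
\|P_1^n\phi\|_1\le C_*\int_0^{x_n}\Var_{[x,1]}(\phi)\,dx .
\end{equation}
If $\phi$ is decreasing, then also
\begin{equation}\label{lower}
\|P_1^n\phi\|_1\ge\int_0^{x_n/2}\bigl(\phi(x)-\phi(x_n/2)\bigr)\,dx .
\end{equation}
In particular (\ref{twosided}) holds.
\end{Theorem}

\begin{Remark}\label{R.cone}\rm
Let $0<\alpha<1$, and let $\phi,\psi$ be decreasing probability densities bounded by $ax^{-\alpha}$. Then (\ref{upper}) gives
$$
\|P_1^n(\phi-\psi)\|_1\le\frac{2aC_*}{1-\alpha}\,x_n^{1-\alpha}.
$$
For $\phi=(1-\alpha)x^{-\alpha}$ and $\psi=\mathbf 1$, which belong to $\mathcal C_2$, (\ref{lower}) gives the lower bound $\alpha(x_n/2)^{1-\alpha}$. No relation between $\alpha$ and the $\beta_k$ is needed.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $\chi$ be decreasing and integrable, with $\chi(1)=0$. Put $r_k=P_1^k\chi/f_k$ and
$$
\rho_k=(r_k-r_k(1))f_k=P_1^k\chi-r_k(1)f_k .
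$$
By Lemma~\ref{L.ratio}, $\rho_k$ is nonnegative and decreasing. It vanishes at $1$, and $\rho_0=\chi$. The difference $P_k\rho_{k-1}-\rho_k$ is a multiple of $f_k$, and evaluation at $1$ identifies the multiple. Thus
$$
\rho_k(x)=\rho_{k-1}(g_kx)g_k'(x)+b\,\rho_{k-1}(hx)-\rho_{k-1}(c)\,g_k'(1)\frac{f_k(x)}{f_k(1)} .
$$
Since $\rho_{k-1}(hx)\le\rho_{k-1}(c)$, Lemma~\ref{L.weight}(b) shows that the last two terms have a nonpositive sum when $x\le x_*$. Each $g_k$ maps $(0,x_*]$ into itself, so we may iterate:
$$
0\le\rho_n(x)\le\chi(G_nx)\,G_n'(x),\qquad 0<x\le x_* .
$$
As $\rho_n$ is decreasing, $m(\rho_n)\le x_*^{-1}\int_0^{x_*}\rho_n\le x_*^{-1}\int_0^{x_n}\chi$. Therefore
$$
\|P_1^n(\chi-m(\chi))\|_1=\|\rho_n-m(\rho_n)f_n\|_1\le2m(\rho_n)\le C_*\int_0^{x_n}\chi\,dm .
$$
To prove (\ref{upper}) we may assume that its right side is finite. Then $\phi-\phi(1)=\chi_1-\chi_2$, where $\chi_1,\chi_2$ are as above and $\chi_1(x)+\chi_2(x)=\Var_{[x,1]}(\phi)$. Adding their two estimates gives (\ref{upper}).

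For the lower bound, choose $\mu$ with $\int_0^\mu f_n=1/2$. By Lemma~\ref{L.ratio}, every decreasing integrable function $\chi$ satisfies
\begin{equation}\label{median}
\int_0^\mu P_1^n\chi\,dm\ge\tfrac12m(\chi).
\end{equation}
For $\chi=\mathbf 1_{(0,x_n]}$ we have $P_1^n\chi=G_n'$, so $G_n(\mu)\ge x_n/2$. Write $\phi=\phi_1+\phi_2$ with $\phi_2=\min\{\phi,\phi(x_n/2)\}$. The function $\phi_1$ vanishes outside $(0,x_n/2]$, hence $P_1^n\phi_1$ vanishes outside $(0,\mu]$. Using $m(\phi)=0$, and (\ref{median}) for $\phi_2$, we get
$$
\|P_1^n\phi\|_1\ge2\int_0^\mu P_1^n\phi\,dm\ge2m(\phi_1)+m(\phi_2)=m(\phi_1).
$$
This is (\ref{lower}). The choice $\phi=\mathbf 1_{(0,x_n/2)}-x_n/2$ gives the left side of (\ref{twosided}).
\end{proof}

The rate is thus read off from a single orbit. We compute it for the sequences mentioned in \cite{AHNTV}.

\begin{Proposition}\label{P.rates}
Let $\beta_k\in[0,1]$ for all $k$.
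\begin{enumerate}
\item[(a)] For $0<\alpha\le1$ we have $x_n\le C_\alpha\,(\#\{k\le n:\beta_k\le\alpha\})^{-1/\alpha}$, where $C_\alpha$ depends only on $\alpha$. In particular $x_n\le C_1/n$.
\item[(b)] If $\beta_n=n^{-\theta}$ with $0<\theta<1$, then $\log(1/x_n)\sim(1-\theta)n^\theta\log n$.
\item[(c)] If $\beta_n=1/n$, then $\log(1/x_n)\approx n$.
\item[(d)] Write $x_n=c^ne^{D_n}$. If $\beta_n=n^{-\theta}$ with $\theta>1$, then $D_n\approx n^{1/\theta}$. If $\beta_n=e^{-an^\theta}$ with $a,\theta>0$, then $D_n\approx(\log n)^{1/\theta}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Consider the increasing orbit $\xi_k=G_{k,n}(1)$, which runs from $\xi_0=x_n$ to $\xi_n=1$.

(a) Let $y\le1$. A step with $\beta_k\le\alpha$ which starts in $[y,2y)$ multiplies the position by at least $1+y^\alpha/2$. So there are at most $3y^{-\alpha}$ such steps. It remains to sum over $y=2^ix_n\le1$.

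For the other parts put $u_k=\log(c/\xi_{k-1})$ and
$$
d_k=\log(\xi_k/\xi_{k-1})=\log(1+\kappa e^{-\beta_ku_k}),\qquad1\le k\le n .
$$
Then $n\ge u_1\ge\dots\ge u_n=0$, $u_k-u_{k+1}=d_k$ for $k<n$, and $\sum d_k=\log(1/x_n)=u_1+O(1)$. Also $\frac14e^{-\beta_ku_k}\le d_k\le e^{-\beta_ku_k}$.

(b) Let $V=(1-\theta)n^\theta\log n$. If $u_k>V$, then $d_k\le n^{\theta-1}$. Hence $u_1\le V+n^\theta$. Suppose that $u_1\le(1-\eta)V$ for a fixed $\eta\in(0,1)$. The terms with $k\ge(1-\eta)n$ then give
$$
\log(1/x_n)\ge\tfrac14\eta\,n^{1-(1-\theta)(1-\eta)^{1-\theta}} .
$$
The exponent exceeds $\theta$, which is impossible for large $n$.

(c), (d) In these cases $\beta_k=O(1/k)$, so $d_k$ is bounded below for $k\ge n/2$. Hence $u_k\approx n$ uniformly for $k\le n/2$, which proves (c). Since $1+\kappa=1/c$, the difference $\log(1/c)-d_k$ is comparable to $\min\{1,\beta_ku_k\}$. Therefore
$$
C^{-1}\sum_{k\le n/2}\min\{1,n\beta_k\}\le D_n\le C\sum_{k\le n}\min\{1,n\beta_k\},
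$$
and (d) follows.
\end{proof}

Part (a) and Remark~\ref{R.cone} contain \cite[Theorem 2.6]{AHNTV}. They also show that the upper bound on the frequency of small parameters, whose necessity is asked about in \cite{KL2}, can be dropped for densities in $\mathcal C_2$ or of bounded variation.

Smooth observables may decay faster than $x_n$, as they do for $c=1/2$ and $\beta_n\equiv1$ by \cite{KW}. For positive parameters tending to zero, smoothness does not improve the exponent.

\begin{Proposition}\label{P.smooth}
Let $0<\beta_n\le1$ and $\beta_n\to0$. If $\phi\in C^1([0,1])$ is strictly decreasing and $m(\phi)=0$, then $\|P_1^n\phi\|_1=x_n^{1+o(1)}$.
\end{Proposition}

\begin{proof}
Only the lower bound needs proof. Fix $\eps\in(0,1)$ and $K\ge1$ such that $\beta_k\le\eps$ for $k\ge K$. The constants $C$ below do not depend on $n$.

By (\ref{split}), the $C^1$ functions $r_k=P_1^k\phi/f_k$ are strictly decreasing, and
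$$
-r_K'\ge-w_K'\,(r_{K-1}\circ g_K-r_{K-1}\circ h).
$$
As $x\to0$, the last factor has a positive limit, $w_K$ has a limit in $(0,1)$, and $g_K'\to1$. So Lemma~\ref{L.weight}(a) and (\ref{branch}) give $-r_K'(x)\ge C^{-1}x^{\eps-1}$ near $0$.

Put $G=G_{K,n}$ and $y=G(1)\ge x_n$. By Proposition~\ref{P.rates}(a), $y\to0$ as $n\to\infty$. For $K<k\le n$ we keep only the first term in (\ref{split}). The weights telescope, and for large $n$
$$
r_n(\tfrac14)-r_n(\tfrac12)\ge\frac{f_K(G(\frac12))\,G'(\frac12)}{f_n(\frac12)}\bigl[r_K(G(\tfrac14))-r_K(G(\tfrac12))\bigr]\ge\frac{G'(1)^2\,y^{\eps-1}}{Cf_n(\frac12)} .
$$
We have $G'\le1$, and $G'\in\mathcal C(\eps)$ by Lemma~\ref{L.cone}. Hence
$$
y/2\le\int_{y/2}^1G'\,dm\le G'(1)\,\eps^{-1}(y/2)^{-\eps},
$$
so that $G'(1)\ge C^{-1}y^{1+\eps}$. Finally $f_n(\frac12)\le4f_n(1)$, because $f_n\in\mathcal C(1)$. We conclude that
$$
\|P_1^n\phi\|_1=\int|r_n|f_n\,dm\ge\tfrac14f_n(1)\bigl(r_n(\tfrac14)-r_n(\tfrac12)\bigr)\ge C^{-1}x_n^{1+3\eps}.
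$$
Since $x_n\to0$ and $\eps$ is arbitrary, the proposition follows.
\end{proof}

We turn to unbounded parameters. A Borel set $A$ is a \emph{tail set} if for each $n$ there is a Borel set $A_n$ with $A=(T_1^n)^{-1}A_n$. Two orbits \emph{meet} at time $n$ if $1/16\le T_1^nx/T_1^ny\le16$. The following two facts are established in Sections~\ref{S.meet} and~\ref{S.tail}.

\begin{itemize}
\item \emph{Property} (\textbf{M}). Suppose that $0\le\beta_n\le\log n/\log\log n$ for all large $n$. Then every orbit visits $(c,1]$ infinitely often, and for $m\times m$-almost every $(x,y)$ the orbits of $x$ and $y$ meet infinitely often.
\item \emph{Property} (\textbf{T}). Suppose that $\beta_n=\log n/(\log\log n)^\gamma$ for all large $n$, with $0<\gamma<1$. Then $x_n\to0$, and there is a tail set $A$ with $0<m(A)<1$.
\end{itemize}

They yield the second main result.

\begin{Theorem}\label{thm.large}
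Let $(\beta_n)$ be a sequence in $[0,\infty)$.
\begin{enumerate}
\item[(i)] If $\beta_n\le\log n/\log\log n$ for all large $n$, then $\|P_1^n(\phi-\psi)\|_1\to0$ for all probability densities $\phi,\psi$.
\item[(ii)] If $\beta_n=\log n/(\log\log n)^\gamma$ for all large $n$, with $0<\gamma<1$, then $x_n\to0$. However, for each $\eps>0$ there are $C^\infty$ probability densities $\phi,\psi$ such that $\|P_1^n(\phi-\psi)\|_1\ge2-\eps$ for all $n$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) Let $A$ be a tail set and $x\in(0,1]$. The branch of $T_1^n$ containing $x$ maps an interval $(a_n,x]$ onto $(0,T_1^nx]$, with increasing derivative. Each visit to $(c,1]$ expands by at least $2$, so $a_n\to x$. We have
$$
\frac{m(A_n\cap(0,T_1^nx])}{T_1^nx}=\frac{\int_{a_n}^x\mathbf 1_A\,(T_1^n)'\,dm}{\int_{a_n}^x(T_1^n)'\,dm}.
$$
A positive increasing function on $(a_n,x]$ is a superposition of indicators of intervals $(a,x]$. So the right side is an average of the ratios $m(A\cap(a,x])/(x-a)$ with $a_n\le a<x$. By the Lebesgue density theorem it tends to $\mathbf 1_A(x)$ for almost every $x$.

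Suppose that $0<m(A)<1$. By Property (\textbf{M}) there are such points $x\in A$ and $y\notin A$ whose orbits meet infinitely often. Along the meeting times, the proportion of $A_n$ in $(0,\min\{T_1^nx,T_1^ny\}]$ then tends both to $1$ and to $0$, which is absurd. Hence all tail sets have measure $0$ or $1$.

We finish as in Lin's criterion \cite{Lin}. The conditional expectation of $\phi-\psi$ given $T_1^n$ is $(P_1^n(\phi-\psi)/f_n)\circ T_1^n$, whose $L^1$ norm is $\|P_1^n(\phi-\psi)\|_1$. By the reverse martingale theorem it converges in $L^1$ to $m(\phi-\psi)=0$.

(ii) Take $A$ from Property (\textbf{T}). The images of $\mathbf 1_A/m(A)$ and $\mathbf 1_{A^c}/m(A^c)$ are carried by $A_n$ and its complement, so they stay at distance $2$. Approximate these two densities in $L^1$ by smooth ones, and use that $P_1^n$ is a contraction.
\end{proof}

\section{Meetings: Proof of Property (\textbf{M})}\label{S.meet}

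We begin with two estimates that serve in the next section as well. Put
$$
\ell(t)=\log\log t,\qquad B(t)=\log t/\ell(t)^\gamma ,
$$
where $\gamma=1$ in this section and $0<\gamma<1$ in the next. The function $B$ eventually increases to infinity. So for large $t$ we have $\beta_k\le B(t)$ for all $k\le t$.

We regard $X_t=T_1^tx$ as a process on the probability space $((0,1],m)$. A time $\tau\ge1$ is a \emph{landing} if $X_{\tau-1}>c$. Suppose that $t$ is large and that there is no landing in $(\tau,t]$. Each step in this period increases $\log X$ by at least $X_\tau^{B(t)}/4$, and the total increase is at most $\log(1/X_\tau)\le1/X_\tau$. Hence
\begin{equation}\label{escape}
t-\tau\le4X_\tau^{-1-B(t)} .
\end{equation}
Since $B(t)=o(\log t)$, it follows that $x_n\to0$ and that every orbit has infinitely many landings $\tau_1<\tau_2<\cdots$.

Let $\mathcal F_i$ be the $\sigma$-algebra generated by $\tau_1,\dots,\tau_i$, and consider an atom of $\mathcal F_i$ on which $\tau=\tau_i$ is large. The conditional density $\nu$ of $X_\tau$ is proportional to $H'\circ h$, where $H$ is an inverse branch of $T_1^{\tau-1}$. Lemma~\ref{L.cone} gives $H'\in\mathcal C(B(\tau))$. Since $h(z)/c\le1+z$, we obtain
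\begin{equation}\label{flat}
\nu(0)\,e^{-2B(\tau)z}\le\nu(z)\le\nu(0),\qquad0\le z\le1 .
\end{equation}

Now fix a second orbit $Y_t=T_1^ty$. We will show that $X$ cannot spend much time below $Y$ without meeting it. Given $\tau$, put
$$
\zeta_t=G_{\tau,t}(Y_t),\qquad t\ge\tau .
$$
This sequence is decreasing, because $g_t(Y_t)\le Y_{t-1}$. Moreover
\begin{equation}\label{below}
X_\tau\le\zeta_t\iff X\text{ has no landing in }(\tau,t]\text{ and }X_t\le Y_t .
\end{equation}
Let $E$ be the set of positions $X_\tau$ for which there is $k\ge\tau$ such that $X$ has no landing in $(\tau,k]$ and $1/4\le X_k/Y_k\le4$.

\begin{Lemma}\label{L.cover}
If $\zeta_t<\delta\le1/2$, then
$$
m(E\cap(0,\delta])\ge\frac{\zeta_t}2\cdot\frac{\log(\delta/\zeta_t)}{\log(1/\zeta_t)} .
$$
\end{Lemma}

\begin{proof}
By (\ref{branch}), $xg'(x)/g(x)=(1+s)/(1+(1+\beta)s)$ is decreasing for every $\beta\ge0$. So $u\mapsto\log g(e^u)$ is increasing and concave, and the same holds for each $G_{\tau,k}$.

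The interval $[\zeta_t,1]$ is tiled by $J_\tau=[\zeta_\tau,1]$ and $J_k=[\zeta_k,\zeta_{k-1}]$, $\tau<k\le t$. We claim that $E$ contains an initial segment of each tile, carrying at least the fraction $\eta=\log2/\log(1/\zeta_t)$ of its measure $dz/z$.

For $J_\tau$ we take the segment $[Y_\tau,\min\{2Y_\tau,1\}]$. For $k>\tau$ we have $J_k=G_{\tau,k-1}([v,Y_{k-1}])$, with $v=g_k(Y_k)\ge\zeta_t$. We take the image of $[v,\min\{2v,Y_{k-1}\}]$ under $G_{\tau,k-1}$. By concavity in logarithmic coordinates, it carries at least the fraction $\eta$. Suppose that $X_\tau$ lies in this image. If $X_{k-1}\le c$, then $k$ is not a landing and $Y_k\le X_k\le4v\le4Y_k$. Otherwise $c<X_{k-1}\le Y_{k-1}\le1$. In both cases $X_\tau\in E$, and the claim is proved.

Since the segments are initial, the fraction does not decrease when the tiles are intersected with $(0,\delta]$. So $E\cap[\zeta_t,\delta]$ has measure at least $\eta\log(\delta/\zeta_t)$ for $dz/z$. The lemma follows, as $z\ge\zeta_t$ on this set.
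\end{proof}

We count time with the weight
$$
\omega(t)=\frac1{t\,\log t\,\ell(t)\log\ell(t)}=\frac d{dt}\log\log\ell(t),
$$
defined for large $t$. Its sum diverges. Define the real number $\tau^*$ by $\ell(\tau^*)=\ell(\tau)^2$, so that $\int_\tau^{\tau^*}\omega=\log2$.

\begin{Lemma}\label{L.time}
On an atom of $\mathcal F_i$ with $\tau=\tau_i$ large, put $q=\int_E\nu\,dm$ and $p_t=\int_0^{\zeta_t}\nu\,dm$. Then
$$
\sum_{\tau\le t\le\tau^*}\omega(t)\,p_t\le(4+4e^2)\,q .
$$
\end{Lemma}

\begin{proof}
Write $B=B(\tau)$, $\delta=1/B$ and $L=\ell(\tau)$. Since $E\supset[Y_\tau/2,Y_\tau]$, (\ref{flat}) gives $p_t\le\nu(0)Y_\tau\le2e^{2B}q$. There are at most $2\tau e^{-2B}$ terms with $t<\tau(1+e^{-2B})$, and $\omega(t)\le1/\tau$. These terms contribute at most $4q$.

For the remaining terms, $t-\tau\ge\frac12te^{-2B(t)}$. Applying (\ref{escape}) to the orbit with $X_\tau=\zeta_t$, we find
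$$
\log\frac1{\zeta_t}\ge\frac{\log t-2B(t)-\log8}{1+B(t)}\ge\ell(t)-3 .
$$
On the other hand $\log(1/\delta)=L-\log L\le L-4$. This comparison is where the growth condition enters. It gives $\zeta_t<\delta$ and
$$
\frac{\log(\delta/\zeta_t)}{\log(1/\zeta_t)}\ge1-\frac{L-4}{\ell(t)-3}\ge\frac{\ell(t)-L+1}{\ell(t)} .
$$
By (\ref{flat}), $q\ge e^{-2}\nu(0)\,m(E\cap(0,\delta])$. So Lemma~\ref{L.cover} yields
$$
p_t\le\nu(0)\zeta_t\le2e^2q\,\frac{\ell(t)}{\ell(t)-L+1} .
$$
The remaining terms therefore contribute at most
$$
\frac{2e^2q}{\log L}\sum_{\tau<t\le\tau^*}\frac1{t\log t\,(\ell(t)-L+1)}\le\frac{2e^2q}{\log L}\int_L^{L^2}\frac{dl}{l-L+1}\le4e^2q .
$$
Adding the two contributions proves the lemma.
\end{proof}

\noindent\textbf{Conclusion.} Let $\mathcal E_i\in\mathcal F_{i+1}$ be the event that
$$
1/8\le G_{k,\tau_{i+1}-1}(1)/Y_k\le8\qquad\text{for some }k\in[\tau_i,\tau_{i+1}) .
$$
For $k$ in this range and $G=G_{k,\tau_{i+1}-1}$, concavity gives $G(1)/2\le G(c)<X_k\le G(1)$. Hence $X_{\tau_i}\in E$ implies $\mathcal E_i$, and $\mathcal E_i$ implies a meeting in $[\tau_i,\tau_{i+1})$. For large $i$ put
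$$
Z_i=\sum_{\tau_i\le t\le\tau_i^*}\omega(t)\,\mathbf 1\{t<\tau_{i+1},\ X_t\le Y_t\}.
$$
By (\ref{below}) and Lemma~\ref{L.time}, $\mathbb E(Z_i\mid\mathcal F_i)\le(4+4e^2)\,m(\mathcal E_i\mid\mathcal F_i)$.

Let $\Omega$ be the set of $x$ whose orbit meets $Y$ only finitely often. L\'evy's extension of the Borel--Cantelli lemma \cite[Theorem 12.15]{Williams} states that, almost surely, infinitely many $\mathcal E_i$ occur if $\sum m(\mathcal E_i\mid\mathcal F_i)=\infty$. So $\sum\mathbb E(Z_i\mid\mathcal F_i)<\infty$ almost everywhere on $\Omega$. For each $M$, the sum of the $Z_i$ over the indices with $\sum_{j\le i}\mathbb E(Z_j\mid\mathcal F_j)\le M$ has expectation at most $M$. Therefore $\sum Z_i<\infty$ almost everywhere on $\Omega$.

Suppose that $X_t\le Y_t$ for some $t\in(\tau_i^*,\tau_{i+1})$. By (\ref{below}) and the monotonicity of $\zeta$, all the indicators in $Z_i$ equal $1$, so $Z_i\ge\log2$. If $\sum Z_i<\infty$, this happens for finitely many $i$ only. Consequently
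$$
\sum_t\omega(t)\,\mathbf 1\{X_t\le Y_t\}<\infty\qquad\text{almost everywhere on }\Omega .
$$
This holds for every $y$. By Fubini's theorem and symmetry, for almost every pair with finitely many meetings, both this series and the one with $X$ and $Y$ exchanged converge. Since $\sum\omega(t)=\infty$, such pairs form a null set. This proves Property (\textbf{M}).

\section{Persistence: Proof of Property (\textbf{T})}\label{S.tail}

Now $0<\gamma<1$ and $\beta_n=B(n)$ for large $n$. We have already deduced $x_n\to0$ from (\ref{escape}). When $\beta$ is large, most orbits overshoot $c$ by very little, and so they land close to $0$. We will see that each landing time then nearly determines the next one, on a suitable scale.

Put $\tau_0=0$ and, when $\tau_j$ is large,
$$
L_j=\ell(\tau_j),\qquad\lambda_j=\log L_j,\qquad u_j=\log(1/X_{\tau_j}).
$$
Call the $j$-th landing \emph{good} if $L_j/\lambda_j\le u_j\le2L_j$.

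\begin{Lemma}\label{L.good}
On an atom of $\mathcal F_j$ with $\tau_j$ large and $\tau_j\ge\tau_{j-1}+2$, the $j$-th landing is good with conditional probability at least $1-4/\lambda_j$.
\end{Lemma}

\begin{proof}
We drop the index $j$. Integrating (\ref{flat}) over $[0,1/B(\tau)]$ gives $\nu(0)\le e^2B(\tau)\le e^{2+L}$. So $u>2L$ has probability at most $e^{2-L}\le1/\lambda$.

Let $\beta=\beta_{\tau-1}$, $g=g_{\tau-1}$ and $\eps=e^{-L/\lambda}$. As $\tau-1$ is not a landing, $X_{\tau-2}$ lies in $(g(c),c]$. Its conditional density on this interval is decreasing, by Lemma~\ref{L.cone}. The event $u<L/\lambda$ means that $X_{\tau-2}>y:=g(h(\eps))$. Its probability is thus at most $(c-y)/(c-g(c))$.

From $c+b\eps=T_\beta(y)\le c+b(y/c)^\beta$ we get $(y/c)^\beta\ge\eps$, and so $1-y/c\le L/(\lambda\beta)$. Next write $g(c)=c(1-v)$, so that $v=\kappa(1-v)^{1+\beta}$. For large $\beta$ we have $v\ge(\log\beta)/(2\beta)$, since otherwise the right side would be at least $\beta^{-1/2-o(1)}>v$. The probability in question is therefore at most $2L/(\lambda\log\beta)$. This is at most $3/\lambda$, because $\log\beta\sim L$.
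\end{proof}

\begin{Lemma}\label{L.next}
If $\tau_j$ is large and the $j$-th landing is good, then $u_j/2\le L_{j+1}^\gamma\le2u_j$.
\end{Lemma}

\begin{proof}
Write $u=u_j$, $\tau=\tau_j$ and $\tau'=\tau_{j+1}$. Note that $u$ is large.

Define $t$ by $\ell(t)^\gamma=u/2$. For $\tau<k\le t$ we have $\beta_k\ge2(\log k)/u$. If also $X_{k-1}\le e^{1-u}$, then
$$
\log X_k-\log X_{k-1}\le(X_{k-1}/c)^{\beta_k}\le e^{-(u-2)\beta_k}\le k^{-3/2}.
$$
Since $\sum_{k>\tau}k^{-3/2}<1$, induction gives $X_k\le e^{1-u}<c$ for $\tau\le k\le t$. Thus $\tau'>t$, which is the lower bound.

Suppose that $L_{j+1}^\gamma>2u$. As $\gamma<1$, we have $u\ge L_j/\lambda_j\ge L_j^\gamma$. Hence $L_{j+1}>2L_j$, and $\tau'-1-\tau\ge\tau'/2$. Now (\ref{escape}), applied up to time $\tau'-1$, gives
$$
\tau'/2\le4e^{u+uB(\tau')}\le4\sqrt{\tau'}\,\log\tau' ,
$$
which is false for large $\tau'$.
\end{proof}

\noindent\textbf{Conclusion.} Put $\sigma(t)=\log\log\ell(t)$ and $\Delta=\log(1/\gamma)>0$, so that $\sigma(\tau_j)=\log\lambda_j$. After a good landing at a large time, Lemma~\ref{L.next} gives $|\gamma\lambda_{j+1}-\lambda_j|\le2\log\lambda_j$. Consequently
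\begin{equation}\label{phase}
\tau_{j+1}\ge\tau_j+2,\qquad\lambda_{j+1}\ge\gamma^{-1/2}\lambda_j,\qquad|\sigma(\tau_{j+1})-\sigma(\tau_j)-\Delta|\le\lambda_j^{-1/2}.
\end{equation}

Condition on the interval $\{\tau_1=M\}$, with $M$ large. By (\ref{phase}) and Lemma~\ref{L.good}, the probability that the $j$-th landing is the first which is not good is at most $4\gamma^{(j-1)/2}/\lambda_1$. So all landings are good with probability at least $1/2$. On that event the errors in (\ref{phase}) have sum $O(\lambda_1^{-1/2})$, and hence
$$
|\sigma(\tau_j)-\sigma(M)-(j-1)\Delta|<\Delta/8\qquad\text{for all }j\ge1 .
$$

Let $A$ be the set of points all of whose sufficiently late landings $\tau$ satisfy $\operatorname{dist}(\sigma(\tau),\Delta\mathbb Z)<\Delta/4$. The landings after time $n$ are determined by $X_n$, so $A$ is a tail set. We have $\sigma(M)\to\infty$ and $\sigma(M+1)-\sigma(M)\to0$. Thus there are arbitrarily large $M$ with $\sigma(M)$ within $\Delta/8$ of $\Delta\mathbb Z$, and arbitrarily large $M$ with $\sigma(M)$ within $\Delta/8$ of $\Delta\mathbb Z+\Delta/2$. The first choice shows that $m(A)>0$, and the second that $m(A)<1$. This proves Property (\textbf{T}).

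\end{document}
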